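\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\mR{\mathcal R}
\def\mA{\mathcal A}
\def\mB{\mathcal B}
\def\mN{\mathcal N}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Strichartz estimates for rough Dirac operators]{Strichartz estimates for Dirac operators with rough potentials and arbitrary threshold behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac operators on $\R^n$, $n\ge2$, with a large, merely measurable, Hermitian potential that satisfies a scale-critical summability condition. We determine exactly which Strichartz estimates hold, endpoint included, in terms of the decay of the threshold solutions. In particular, all of them hold with no spectral assumption for massless operators with $n\ge3$ and for massive operators with $n\ge6$. We also prove a limiting absorption principle, uniform at high energy, under a decay condition that cannot be weakened.
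\end{abstract}

\maketitle

\section{Introduction}

We study the space-time integrability of solutions to the Dirac equation
\be\label{dirac}
i\partial_tu=(D_m+V(x))u,\qquad u(0)=f,
\ee
on $\R^n$, $n\ge2$. Here $m\ge0$,
$$
D_m=D_0+m\beta,\qquad D_0=-i\alpha\cdot\nabla,
$$
and $\alpha_1,\dots,\alpha_n,\beta$ are Hermitian matrices that anticommute and square to the identity. The potential $V$ is a measurable function with values in the Hermitian matrices. Let $V_e=\frac12(V+\beta V\beta)$ be the part of $V$ that commutes with $\beta$, and let $\Omega_j=\{2^j\le|x|<2^{j+1}\}$. Our only hypothesis is
\be\label{eq:V}
\sum_{j\in\Z}2^j\|V\|_{L^\infty(\Omega_j)}+m\sum_{j\ge0}4^j\|V_e\|_{L^\infty(\Omega_j)}<\infty .
\ee
The first sum, which we denote by $\|V\|_Y$, is invariant under the scaling of the massless equation. It is finite if $|V|\les|x|^{-1}\la\log|x|\ra^{-1-\eps}$. The second sum does not involve magnetic potentials $\alpha\cdot A(x)$.

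Let $H=D_m+V$ (its domain is given in Section~\ref{sec:setup}), and let $P_c$ be the projection onto its continuous spectral subspace. Put $\kappa=1$, $\Lambda=|\nabla|$ if $m=0$, and $\kappa=2$, $\Lambda=\la\nabla\ra$ if $m>0$. We call $(p,q,\theta)$ \emph{admissible} if $2\le p,q<\infty$ and
\begin{align*}
&\frac2p+\frac{n-1}q\le\frac{n-1}2,\quad \theta=\frac n2-\frac1p-\frac nq&&\text{when }m=0,\\
&\frac2p+\frac nq=\frac n2,\quad\theta\ge\frac12+\frac1p-\frac1q&&\text{when }m>0.
\end{align*}
The endpoint $p=2$ is included. We omit $p=\infty$, where the estimate below is just Sobolev embedding. A \emph{threshold solution} is a function $\psi\in H^{1/2}_{loc}(\R^n)$ with $(D_m+V)\psi=m\psi$ or $(D_m+V)\psi=-m\psi$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $m\ge0$, and assume \eqref{eq:V}. Let $(p,q,\theta)$ be admissible and put $s=\kappa/p$. The estimate
\be\label{eq:str}
\|\Lambda^{-\theta}e^{-itH}P_cf\|_{L^p_t(L^q_x)}\les\|f\|_{L^2}
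\ee
holds if and only if every threshold solution satisfies, as $R\to\infty$,
\be\label{eq:T}
\|\psi\|_{L^2(R<|x|<2R)}=O(R^{s})\quad\Longrightarrow\quad\|\psi\|_{L^2(R<|x|<2R)}=O(R^{-s}).
\ee
\end{theorem}

Only a few decay rates can occur, so the criterion can be made explicit. Say that $\psi$ has \emph{rate} $d$ if $\|\psi\|_{L^2(R<|x|<2R)}\sim R^{n/2-d}$ for large $R$, as for the function $|x|^{-d}$.

\begin{cor}\label{cor:list}
Assume \eqref{eq:V}. If $m=0$ and $n\ge3$, or if $m>0$ and $n\ge6$, then \eqref{eq:str} holds for all admissible triples. In the remaining cases it does so too, with exactly the following exceptions.
\begin{enumerate}
\item If $n=2$, or $n=4$ and $m>0$, and some threshold solution has rate $n/2$, then \eqref{eq:str} fails for every admissible triple.
\item If $n=3$, $m>0$, and some threshold solution has rate $1$, then \eqref{eq:str} fails for $p\le4$.
\item If $n\in\{3,5\}$, $m>0$, and some threshold solution has rate $(n+1)/2$, then \eqref{eq:str} fails for $p<4$.
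\end{enumerate}
\end{cor}

Erdo\u{g}an, Goldberg and Green \cite{EGG} proved \eqref{eq:str} for $p>2$, assuming that $V$ is continuous, that $|V|\les\la x\ra^{-\kappa-\eps}$, and that the thresholds are regular. Condition \eqref{eq:T} is vacuous at regular thresholds, so Theorem~\ref{thm:main} contains their result. It removes the continuity, allows critical decay and a singularity at the origin, adds the endpoint, and replaces the spectral assumption by a necessary and sufficient one. For example, the magnetic potential of Loss and Yau \cite{LY} in $\R^3$ has size $\la x\ra^{-2}$ and a threshold eigenfunction of rate $2$. For this potential all the estimates hold when $m=0$, while those with $p<4$ fail when $m>0$.

Away from the thresholds, Theorem~\ref{thm:main} rests on a resolvent bound in the homogeneous Agmon--H\"ormander spaces
$$
\|f\|_B=\sum_{j\in\Z}2^{j/2}\|f\|_{L^2(\Omega_j)},\qquad\|u\|_{B^*}=\sup_{j\in\Z}2^{-j/2}\|u\|_{L^2(\Omega_j)}.
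$$

\begin{theorem}\label{thm:lap}
Let $n\ge2$, $m\ge0$, and let $V$ be Hermitian with $\|V\|_Y<\infty$. For every $\delta>0$,
\be\label{eq:lap}
\sup_{|\operatorname{Re}z|\ge m+\delta,\ \operatorname{Im}z\ne0}\|(H-z)^{-1}\|_{B\to B^*}<\infty .
\ee
In particular, the spectrum of $H$ is purely absolutely continuous outside $[-m,m]$.
\end{theorem}

The summability of $2^j\|V\|_{L^\infty(\Omega_j)}$ cannot be replaced by any weaker size condition at infinity.

\begin{prop}\label{prop:sharp}
Let $n\ge2$, $m\ge0$, and let $\gamma_j\ge0$ satisfy $\sum_{j\ge0}\gamma_j=\infty$. There is a bounded Hermitian $V$, vanishing for $|x|<1$, with $V_e=0$ and $2^j\|V\|_{L^\infty(\Omega_j)}\le\gamma_j$, for which \eqref{eq:lap} fails for small $\delta$ and \eqref{eq:str} fails for every admissible triple with $p=2$.
\end{prop}

We do not know whether the estimates with $p>2$ survive under weaker decay.

Strichartz estimates for Dirac operators with small potentials are proved in \cite{DF}. For $n=3$ and $m=0$, D'Ancona and Okamoto \cite{DO} treat large magnetic and scalar potentials under derivative bounds and a nonresonance assumption. The Coulomb potential lies just outside \eqref{eq:V}; see \cite{Da,CDS} for estimates with a loss of angular regularity. The effect of threshold obstructions on pointwise decay is studied for faster decaying potentials in \cite{EGT,EGG2,GLL}, and \cite{GN} shows that threshold resonances are absent in high dimensions. For Schr\"odinger operators, Goldberg \cite{G} proved Strichartz estimates allowing threshold eigenfunctions that decay fast enough, and restricted ranges follow from the wave operator bounds in \cite{Y,GG}.

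Several of our tools are borrowed. Deducing Strichartz estimates from Kato smoothing goes back to Rodnianski and Schlag \cite{RS}, and we reach the endpoint by the directional decomposition of Ionescu and Kenig \cite{IK}. The use of a Carleman estimate with a bounded phase to absorb a large discontinuous perturbation is due to Vodev \cite{Vo}, for magnetic Schr\"odinger operators with polynomial decay. His work builds on \cite{CV} and is continued in \cite{MPS,LSV}. Carleman weights adapted to dyadically summable potentials appear in \cite{KoT}. Lemma~\ref{lem:thr} below combines Levinson's asymptotic integration with weighted Fredholm theory in the style of \cite{LM}. The main new step is at low energy. There we use no resolvent expansion. Instead we show that a solution of wavelength $L$ is controlled in $|x|<L$ by its size on $|x|\sim L$, whatever threshold solutions are present.

Section~\ref{sec:setup} reduces the sufficiency of \eqref{eq:T} to Theorem~\ref{thm:lap} and two propositions. These are proved in Section~\ref{sec:free}, on the free operator, and Section~\ref{sec:small}, on energies near the thresholds. Section~\ref{sec:high} contains the Carleman estimate and the proof of Theorem~\ref{thm:lap}. Section~\ref{sec:sharp} proves the necessity of \eqref{eq:T} and Proposition~\ref{prop:sharp}.

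\section{The basic setup}\label{sec:setup}

Implicit constants may depend on $n,m,V$ and the exponents. We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and supported in $|x|<2$, and write $\chi_L=\chi(\cdot/L)$. The symbols $B(\Omega)$ and $B^*(\Omega)$ denote norms of restrictions to $\Omega$. The norms $BL^2$ and $B^*L^2$ are defined as $B$ and $B^*$ are, with $L^2(\R\times\Omega_j)$ in place of $L^2(\Omega_j)$.

Hardy's inequality $\||x|^{-1/2}u\|_2\les\|u\|_{\dot H^{1/2}}$ gives $\dot H^{1/2}\subset B^*$ and $B\subset\dot H^{-1/2}$. Clearly $\|Vu\|_B\le\|V\|_Y\|u\|_{B^*}$. Since $V$ is a limit in $Y$ of bounded, compactly supported potentials, it is compact from $H^{1/2}$ to $H^{-1/2}$. For nonreal $z$, the operator $D_m+V-z$ is thus Fredholm of index zero between these spaces. It is injective by symmetry, so it has an inverse $\mR(z)$. It follows that $H$ is self-adjoint on $\{u\in H^{1/2}:(D_m+V)u\in L^2\}$, with essential spectrum $\R\setminus(-m,m)$. We write $E(\cdot)$ for its spectral projections, and also use $H$ for the differential expression. We have
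\be\label{eq:im}
|\operatorname{Im}z|\,\|\mR(z)f\|_2^2\le|\la f,\mR(z)f\ra|,
\ee
and, for $u\in H^{1/2}_{loc}$ and fixed $R$,
\be\label{eq:loc}
\|\chi_Ru\|_{H^{1/2}}\les\|u\|_{L^2(|x|<2R)}+\|Hu\|_{L^2(|x|<2R)}.
\ee

The operator $-H$ has the same form as $H$, so we only discuss energies $\lambda>m$ and the threshold $+m$. Let $\Pi_\pm=\frac12(1\pm\beta)$, $u_\pm=\Pi_\pm u$, and
$$
k(\lambda)=\sqrt{\lambda^2-m^2},\qquad\rho=\Big(\frac{\lambda+m}{\lambda-m}\Big)^{1/4},\qquad S=\rho\,\Pi_++\rho^{-1}\Pi_-.
$$
Any matrix $M$ that anticommutes with $\beta$ satisfies $SMS=M$. Hence
\be\label{eq:S}
S(H-\lambda)S=D_0+SVS-k(\lambda),\qquad|SVS|\les|V|+\rho^2|V_e|,
\ee
which reduces the massive equation to a massless one. For $k\in2^\Z$ let $I_k=\{\lambda>m:k\le k(\lambda)<2k\}$. On $\bar I_k$ the matrices $S$ are mutually comparable, and in space-time norms $S$ and $\rho$ denote the values at the left endpoint. Note that
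\be\label{eq:sizes}
\rho\sim1,\quad|I_k|\sim k\quad\text{for }k\ges1;\qquad\rho^2\sim k^{1-\kappa},\quad|I_k|\sim k^\kappa\quad\text{for }k\les1.
\ee

We use three standard facts. The first is Kato's criterion \cite[Theorems XIII.25 and XIII.30]{RS4}. If $\Gamma$ is bounded and $\eps\|\mR(\lambda+i\eps)\Gamma^*\|^2\le C_0^2$ for all $\lambda$ in a compact interval $I$ and all small $\eps>0$, then
\be\label{eq:kato}
\|\Gamma e^{-itH}E(I)f\|_{L^2_tL^2_x}\les C_0\|f\|_2.
\ee
The second is the free estimate
\be\label{eq:freestr}
\|\Lambda^{-\theta}e^{-it\sqrt{m^2-\Delta}}f\|_{L^p_tL^q_x}\les\|f\|_2
\ee
for admissible triples; see \cite{KT} and the appendix of \cite{DF}. The third is Sobolev embedding:
\be\label{eq:sob}
\|\Lambda^{-\theta}g\|_q\les\min\big(\|g\|_{\dot H^{1/p}},\|g\|_{\dot H^{s}}\big),\qquad s=\kappa/p\le1.
\ee
For $m>0$ this holds because $n/2-n/q=2/p$ and $\theta\ge1/p$.

We say that $U(t,x)$ has \emph{energies in} $I$ if $\int e^{it\lambda}U\,dt$ is supported in $\bar I$. Let $Q=\Pi_++\la x\ra^{\kappa-1}\Pi_-$.

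\begin{prop}\label{prop:free}
Fix $\eta>0$. Let $U\in L^\infty_tL^2_x$ have energies in $I_k$ and put $F=(i\partial_t-D_m)U$. Suppose that $k\ge\eta$, or that $F$ vanishes for $|x|<\eta/k$. Then, uniformly in $k$,
$$
\|\Lambda^{-\theta}U\|_{L^p_tL^q_x}\les\|U\|_{L^\infty_tL^2_x}+\|SF\|_{BL^2}.
$$
\end{prop}

\begin{prop}\label{prop:low}
Assume \eqref{eq:V} and \eqref{eq:T}. There are $\eta,k_*>0$ such that for $k<k_*$, $L=\eta/k$ and $u=e^{-itH}E(I_k)f$,
$$
\|S^{-1}u\|_{B^*L^2(|x|>L)}+L^{s-\kappa/2}\|\la x\ra^{-s}Qu\|_{L^2(\R\times\{|x|<2L\})}\les\|f\|_2.
$$
\end{prop}

\begin{proof}[Proof that \eqref{eq:T} implies \eqref{eq:str}]
By Theorem~\ref{thm:lap}, $P_c$ is the sum of the projections $E(\pm I_k)$. The intervals $I_k-m$ are lacunary, and $2\le p,q<\infty$. The Littlewood--Paley inequality in $t$ for $L^q$-valued functions and Minkowski's inequality therefore reduce \eqref{eq:str} to a bound for $u=e^{-itH}E(I_k)f$ that is uniform in $k$.

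Let $k\ge k_*$. Theorem~\ref{thm:lap}, \eqref{eq:im} and \eqref{eq:kato}, with $\Gamma=2^{-j/2}1_{\Omega_j}$, give $\|u\|_{B^*L^2}\les\|f\|_2$. Now apply Proposition~\ref{prop:free} with $F=Vu$.

Let $k<k_*$. By \eqref{eq:V}, \eqref{eq:S} and \eqref{eq:sizes},
\be\label{eq:SVS}
\|SVS\,1_{|x|>L/8}\|_Y\les1.
\ee
For $U=(1-\chi_L)u$ we have $SF=\big((1-\chi_L)SVS-[D_0,\chi_L]\big)S^{-1}u$. Propositions~\ref{prop:free} and~\ref{prop:low} give the desired bound for $U$.

It remains to estimate $\chi_Lu$. Write $D_0u=(i\partial_t-m)u+2mu_--Vu$. By Plancherel's theorem in $t$,
$$
\|D_0u\|_{L^2(\R\times\Omega_j)}\les2^{-j}\|Qu\|_{L^2(\R\times\Omega_j)},\qquad1\le2^j\les L.
$$
For $g$ compactly supported away from the origin and $0<s\le1$,
$$
\|g\|_{\dot H^s}\les\||x|^{-s}g\|_2+\||x|^{1-s}D_0g\|_2 .
$$
This is trivial for $s=1$. For $s<1$, split $g$ smoothly into pieces $g_j$ supported in $|x|\sim2^j$. The part of $g_j$ at frequency $2^l$ has norm $\les\min(\|g_j\|_2,2^{-l}\|D_0g_j\|_2)$, and Schur's test applies.

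Use this inequality for $(\chi_L-\chi_1)u$, and \eqref{eq:loc} for $\chi_1u$. By \eqref{eq:sob} and Proposition~\ref{prop:low},
$$
\|\Lambda^{-\theta}\chi_Lu\|_{L^2_tL^q_x}\les\|\la x\ra^{-s}Qu\|_{L^2(\R\times\{|x|<2L\})}\les L^{\kappa/2-s}\|f\|_2.
$$
Bernstein's inequality in $t$ passes from $L^2_t$ to $L^p_t$ at the cost of $|I_k|^{1/2-1/p}\sim L^{s-\kappa/2}$.
\end{proof}

\section{Properties of the free operator}\label{sec:free}

Write $\xi=(\xi_1,\xi')$. Fix a finite smooth partition of unity $1=p_0(\xi)+\sum_{i\ge1}p_i(\xi)$. Here $p_0$ vanishes for $\frac12\le|\xi|\le3$, and each other $p_i$ is, after a rotation, supported in $\{\frac18\le\xi_1\le4,\ |\xi'|\le\frac18\}$. The Cauchy--Schwarz inequality on each annulus gives
\be\label{eq:dir}
\|g\|_{L^1_{x_1}L^2_{x'}}\les\|g\|_B,\qquad\|u\|_{B^*}\les\|u\|_{L^\infty_{x_1}L^2_{x'}}.
\ee
The first lemma is the scale-invariant form of the estimate of Agmon and H\"ormander \cite{AH}.

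\begin{lemma}\label{lem:AH}
For $u\in L^2$ and $k>0$ we have $\|u\|_{B^*}\le C_n\|(D_0-k)u\|_B$.
\end{lemma}

\begin{proof}
By scaling take $k=1$. With $g=(D_0-1)u$ we have $(|\xi|^2-1)\hat u=(\alpha\cdot\xi+1)\hat g$. Hence $\|p_0(D)u\|_{\dot H^{1/2}}\les\|g\|_{\dot H^{-1/2}}$, which handles $p_0(D)u$. For $i\ge1$,
$$
\big(D_1-\sqrt{1-|D'|^2}\,\big)p_i(D)u=b(D)g
$$
with a smooth, compactly supported symbol $b$. Integrating this equation in $x_1$ gives $\|p_i(D)u\|_{L^\infty_{x_1}L^2_{x'}}\les\|g\|_{L^1_{x_1}L^2_{x'}}$. Now use \eqref{eq:dir}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Since $\lambda+\alpha\cdot\xi+m\beta=S(\alpha\cdot\xi+k(\lambda))S$, the space-time Fourier transforms satisfy
$$
(k(\lambda)^2-|\xi|^2)\hat U=S(\alpha\cdot\xi+k(\lambda))S\hat F.
$$
Put $U_i=p_i(D/k)U$. Then $|\hat U_0|\les\rho(k+|\xi|)^{-1}|S\hat F|$, and we claim that
$$
\|U_0\|_{L^2_t\dot H^\sigma}\les\rho k^{\sigma-1/2}\|SF\|_{BL^2},
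$$
where $\sigma=1/p$ if $k\ge\eta$ and $\sigma=s$ if $k<\eta$. In the first case this follows from $B\subset\dot H^{-1/2}$. In the second, the support condition gives $\|SF\|_{L^2_{t,x}}\les k^{1/2}\|SF\|_{BL^2}$, which suffices. In both cases $|I_k|^{1/2-1/p}\rho k^{\sigma-1/2}\sim1$ by \eqref{eq:sizes}. So Bernstein's inequality in $t$ and \eqref{eq:sob} give the bound for $U_0$.

Let $i\ge1$ and $\varsigma=\sqrt{k(\lambda)^2-|\xi'|^2}\sim k$, regarded as a Fourier multiplier in $(t,x')$. Then
$$
(D_1-\varsigma)U_i=G,\qquad\hat G=-S\,\frac{p_i(\xi/k)(\alpha\cdot\xi+k(\lambda))}{\xi_1+\varsigma}\,S\hat F.
$$
For fixed $(\lambda,\xi')$, the middle factor acts by convolution in $x_1$ with a kernel of size $\les k(1+k|x_1|)^{-2}$. Writing $G_y$ for the restriction of $G$ to $x_1=y$, we obtain as in \eqref{eq:dir}
$$
\int\|G_y\|_{L^2_{t,x'}}\,dy\les\rho\|SF\|_{BL^2}.
$$
Let $W_y=e^{i(x_1-y)\varsigma}G_y$. In its Fourier representation change variables from $\lambda$ to $\xi_1=\varsigma$, with $d\lambda/d\xi_1=\xi_1/\lambda\sim\rho^{-2}$. This shows that $W_y=e^{-it\sqrt{m^2-\Delta}}h_y$, where $h_y$ has frequencies $|\xi|\sim k$ and $\|h_y\|_2\sim\rho^{-1}\|G_y\|_2$.

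The function $U'=i\int1_{x_1>y}W_y\,dy$ solves $(D_1-\varsigma)U'=G$. Let $\Lambda_k$ be the symbol of $\Lambda$ at $|\xi|=k$. Minkowski's inequality and \eqref{eq:freestr} give
$$
\Lambda_k^{-\theta}\|U'\|_{L^p_tL^q_x}+\|U'\|_{L^\infty_tL^2_x}\les\int\|h_y\|_2\,dy\les\|SF\|_{BL^2}.
$$
The difference $U_i-U'$ lies in $L^\infty_tL^2_x$, and its Fourier transform is annihilated by $\xi_1-\varsigma$. Near the zero set of this function, $\lambda-\sqrt{m^2+|\xi|^2}$ is a smooth multiple of it. So $U_i-U'$ is a free wave of frequency $\sim k$, and \eqref{eq:freestr} applies to it. We conclude that
$$
\|\Lambda^{-\theta}U_i\|_{L^p_tL^q_x}\les\Lambda_k^{-\theta}\|U_i\|_{L^p_tL^q_x}\les\|U\|_{L^\infty_tL^2_x}+\|SF\|_{BL^2}.\qedhere
$$
\end{proof}

We also need polar coordinates $x=r\omega$. With $\alpha_\omega=\alpha\cdot\omega$,
\be\label{eq:polar}
D_0=-i\alpha_\omega\Big(\partial_r+\frac{n-1}{2r}-\frac Kr\Big),\qquad K=\frac{n-1}2-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j).
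\ee
The operator $K$ is self-adjoint on $L^2(S^{n-1})$, commutes with $\beta$, and anticommutes with $\alpha_\omega$. It has an orthonormal basis of smooth eigenfunctions, and its eigenvalues $\pm(\frac{n-1}2+l)$, $l=0,1,\dots$, have finite multiplicity. See \cite{DSS}, or \cite{Th} for $n=3$.

\section{Energies near the thresholds}\label{sec:small}

In this section we assume \eqref{eq:V}. For $b\in\R$ we measure solutions and sources by
$$
\|u\|_{(b)}=\|\la x\ra^{-b}Qu\|_2,\qquad\|g\|_{(b)}'=\|\la x\ra^{\kappa-b}Q^{-1}g\|_2.
$$
Let $\mN_b$ be the space of $\psi\in H^{1/2}_{loc}$ with $(H-m)\psi=0$ and $\|\psi\|_{(b)}<\infty$.

\subsection{Threshold solutions}

\begin{lemma}\label{lem:cacc}
Let $m>0$, $R\ge2$, $|z-m|\le1$, and let $(H-z)u=0$ for $R/2<|x|<4R$. Then
$$
\|u_-\|_{L^2(R<|x|<2R)}\les\big(R^{-1}+|z-m|^{1/2}\big)\|u\|_{L^2(R/2<|x|<4R)}.
$$
\end{lemma}

\begin{proof}
With $\zeta=z-m$ the equation reads
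$$
D_0u_+=2mu_-+\Pi_-(\zeta-V)u,\qquad D_0u_-=\Pi_+(\zeta-V)u.
$$
Pair the first equation with $\vartheta^2u_-$, where $\vartheta$ is a cutoff to the larger annulus. Integrate by parts and insert the second equation. Since $|V|\les R^{-1}$ and $|\Pi_+V\Pi_+|\les R^{-2}$, we get
$$
\|\vartheta u_-\|^2\les(|\zeta|+R^{-2})\|u\|^2+R^{-1}\|u\|\,\|\vartheta u_-\|,
$$
with norms taken on that annulus. The lemma follows.
\end{proof}

For $r=e^y\ge1$ associate with $u$ the $L^2(S^{n-1})$-valued function $w(y)=r^{n/2}(u_++r^{\kappa-1}u_-)(r\,\cdot)$. By \eqref{eq:polar}, the equation $(H-m)u=g$ becomes
\be\label{eq:ode}
w'=\mA w+\mB(y)w+h,\qquad\mA=K+\tfrac12+(\kappa-1)\Pi_-+2im\,\alpha_\omega\Pi_-.
\ee
The $L^2_y$ norms of $e^{-by}w$ and $e^{-by}h$ are comparable to $\|u1_{|x|>1}\|_{(b)}$ and $\|g1_{|x|>1}\|_{(b)}'$. Moreover $\|\mB(y)\|\les\sup_{|x|=r}r^\kappa|Q^{-1}VQ^{-1}|$. By \eqref{eq:V}, this is integrable in $y$ and tends to zero.

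If $m=0$, then $\mA$ is self-adjoint. If $m>0$, then $L^2(S^{n-1})$ is an orthogonal sum of invariant planes spanned by $e$ and $\alpha_\omega e$, where $\beta e=-e$ and $Ke=\mu e$. On such a plane $\mA$ is triangular, with diagonal entries $\frac32+\mu$ and $\frac12-\mu$ and off-diagonal entry $2im$. The diagonal entries differ by at least $1$ unless $\mu=-\frac12$. Thus in all cases the spectrum of $\mA$ lies in
$$
\Sigma=\Big\{\frac\kappa2\pm\Big(\frac{n-\kappa}2+l\Big):l=0,1,\dots\Big\},
$$
and $\mA$ is similar to a self-adjoint operator, apart from finitely many Jordan blocks at the eigenvalue $1$ when $n=2$ and $m>0$. We call $b$ \emph{allowed} if $b\notin\Sigma$ and, in this last case, $b<1$.

Let $b$ be allowed, let $a$ be the largest point of $\Sigma$ below $b$, and let $P$ be the spectral projection of $\mA$ for $(-\infty,b)$. For some $b'>b$,
\be\label{eq:dich}
\|e^{y\mA}P\|\les e^{ay}\quad(y\ge0),\qquad\|e^{y\mA}(1-P)\|\les e^{b'y}\quad(y\le0).
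\ee
If $e^{-by}w$ and $e^{-by}h$ are square integrable, then solving \eqref{eq:ode} in each spectral subspace gives, for $y\ge y_0$,
\begin{multline}\label{eq:voc}
w(y)=e^{(y-y_0)\mA}Pw(y_0)+\int_{y_0}^ye^{(y-y')\mA}P(\mB w+h)\,dy'\\
-\int_y^\infty e^{(y-y')\mA}(1-P)(\mB w+h)\,dy'.
\end{multline}

\begin{lemma}\label{lem:thr}
Let $b$ be allowed.
\begin{enumerate}
\item Each $\psi\in\mN_b$ either lies in every $\mN_c$, in which case we say that it has order $-\infty$, or has an \emph{order} $a\in\Sigma$, $a<b$, in the sense that $e^{-ay}w(y)$ converges to a nonzero $e\in\ker(\mA-a)$. In the latter case, for large $R$,
$$
\|\psi\|_{L^2(R<|x|<2R)}\sim\|Q\psi\|_{L^2(R<|x|<2R)}\sim R^a.
$$
\item The space $\mN_b$ is finite dimensional, and for $u\in H^{1/2}_{loc}$ with $\|u\|_{(b)}<\infty$,
$$
\inf_{\psi\in\mN_b}\|u-\psi\|_{(b)}\les\|(H-m)u\|_{(b)}'.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
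(1) Take $a$ as in \eqref{eq:dich}, and $h=0$. By \eqref{eq:voc}, $w\in e^{by}L^\infty$. For large $y_0$ the integral operator in \eqref{eq:voc} is a contraction on both $e^{by}L^\infty$ and $e^{ay}L^\infty$. Hence $w=O(e^{ay})$. By dominated convergence, $e^{-ay}w$ tends to some $e\in\ker(\mA-a)$.

If $e=0$, then \eqref{eq:voc} remains valid with $P$ replaced by the projection for $(-\infty,a)$. The new integral operator is a contraction on $e^{ay}L^\infty$ and on $e^{a'y}L^\infty$, where $a'$ is the next lower point of $\Sigma$. So $w=O(e^{a'y})$, and we repeat the argument. For the last assertion, note that when $m>0$ the form of $\mA$ forces $\Pi_+e\ne0$.

(2) Apply \eqref{eq:voc} and Young's inequality to $(1-\chi_R)u$, with $y_0=\log R$ so large that the term $\mB w$ can be absorbed. This gives
$$
\|u\|_{(b)}\les\|(H-m)u\|_{(b)}'+\|u\|_{L^2(|x|<2R)}.
$$
By \eqref{eq:loc}, the last norm is compact relative to $\|u\|_{(b)}+\|(H-m)u\|_{(b)}'$. Both claims follow by the usual compactness argument.
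\end{proof}

By Lemma~\ref{lem:cacc}, a solution at the threshold $m$ obeying the first bound in \eqref{eq:T} lies in $\mN_b$ for all $b>s$. Some such $b$ is allowed, because $s<1$ when $n=2$. Therefore
\be\label{eq:T2}
\eqref{eq:T}\text{ holds if and only if no threshold solution has its order in }(-s,s].
\ee

\begin{proof}[Derivation of Corollary~\ref{cor:list} from Theorem~\ref{thm:main}]
Order $a$ means rate $n/2-a$. If $m=0$, then $s\le\frac12$, and $\Sigma\cap(-s,s]$ is $\{0\}$ for $n=2$ and empty for $n\ge3$. If $m>0$, then $s=2/p\le1$. In this case $\Sigma\cap(-s,s]$ is $\{0\}$ for $n=2,4$ and empty for $n\ge6$. It equals $\{\pm\frac12\}\cap(-s,s]$ for $n=3$ and $\{-\frac12\}\cap(-s,s]$ for $n=5$. Now apply \eqref{eq:T2}.
\end{proof}

\subsection{Solutions inside one wavelength}

Call a pair $(\sigma,b)$ \emph{tame} if $b$ is allowed, $\sigma<b<\sigma+\kappa$, and the order $a$ of every $\psi\in\mN_b$ satisfies $a<\sigma$ and $a\le-\sigma$. Since $\mN_b$ is finite dimensional, its elements then obey
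\be\label{eq:tame}
\|\psi\|_{(\sigma)}\les\|\psi\|_{(b)},\qquad\|Q\psi\|_{L^2(R<|x|<2R)}\les R^{-\sigma}\|\psi\|_{(b)}\quad(R\ge1).
\ee
For $b$ slightly larger than $\sigma$, the pair is tame in two situations: when $\sigma=s$ and \eqref{eq:T} holds, and, with no assumption, when $\sigma<0$ and $\sigma\notin\Sigma$.

\begin{lemma}\label{lem:inner}
Let $(\sigma,b)$ be tame. There are $\eta_0,L_0>0$ with the following property. Let $L\ge L_0$, $\zeta=z-m$ and $0<|\zeta|L^\kappa\le\eta_0$. Let $\varphi\in L^2$ be supported in $|x|\le L$ and orthogonal to $\mN_b$. If $u\in H^{1/2}_{loc}$ solves $(H-z)u=\varphi$ for $|x|<2L$, and $N=\|Qu\|_{L^2(L<|x|<2L)}$, then
$$
\|\chi_Lu\|_{(\sigma)}\les(|\zeta|L^\kappa)^{-1}L^{-\sigma}N+L^{b-\sigma}\|\varphi\|_{(b)}'.
$$
\end{lemma}

\begin{proof}
Put $X=\|\chi_Lu\|_{(\sigma)}$. We have
\be\label{eq:cut}
(H-m)\chi_Lu=\zeta\chi_Lu+[D_0,\chi_L]u+\varphi,\qquad|Q^{-1}[D_0,\chi_L]Q^{-1}|\les L^{-\kappa}.
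\ee
Also $\|\chi_Lu\|_{(b)}'\les L^{\kappa+\sigma-b}X$. By Lemma~\ref{lem:thr}(2), $\chi_Lu=\psi+v$ with $\psi\in\mN_b$ and
\be\label{eq:v}
L^{b-\sigma}\|v\|_{(b)}\les|\zeta|L^\kappa X+L^{-\sigma}N+L^{b-\sigma}\|\varphi\|_{(b)}'.
\ee

To bound $\psi$, pair \eqref{eq:cut} with it. The left side gives zero, and so does $\varphi$. By \eqref{eq:tame},
$$
|\zeta|\,|\la\chi_Lu,\psi\ra|\les L^{-\kappa-\sigma}N\|\psi\|_{(b)},\qquad\int_{|x|<2L}|v||\psi|\les L^{b-\sigma}\|v\|_{(b)}\|\psi\|_{(b)}.
$$
For large $L_0$ we have $\|\psi\|_{(b)}^2\les\int_{|x|<2L}|\psi|^2$ on the finite dimensional space $\mN_b$. Since $\psi=\chi_Lu-v$, it follows that
$$
X\les\|\psi\|_{(b)}+L^{b-\sigma}\|v\|_{(b)}\les(|\zeta|L^\kappa)^{-1}L^{-\sigma}N+L^{b-\sigma}\|v\|_{(b)}.
$$
Insert \eqref{eq:v}, and choose $\eta_0$ small enough to absorb $|\zeta|L^\kappa X$.
\end{proof}

\subsection{The resolvent at low energy}

We combine Lemma~\ref{lem:inner} with the following exterior estimate. Its proof, given in Section~\ref{sec:high}, is independent of the present section.

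\begin{lemma}\label{lem:ext}
Given $M,k_0,\delta>0$ there is $C$ with the following property. Let $\ell\in2^\Z$, $k\ell\ge k_0$, and $\|W1_{|x|>\ell}\|_Y\le M$. If $u\in L^2(|x|>\ell)$ vanishes for large $|x|$ and $g=(D_0+W-k)u$, then
$$
\|u\|_{B^*(|x|>8\ell)}\le C\|g\|_{B(|x|>\ell)}+\delta\|u\|_{B^*(2\ell<|x|<4\ell)}.
$$
\end{lemma}

Fix a tame pair $(\sigma,b)$. For small $k\in2^\Z$ put $L=\eta/k$. We choose $\eta\in2^\Z$ so small that $z=\lambda+i\eps$ satisfies $|z-m|(2L)^\kappa\le\eta_0$ whenever $\lambda\in\bar I_k$ and $0\le\eps\le\lambda-m$. Then $|z-m|L^\kappa\sim1$, with constants depending on $\eta$, and by \eqref{eq:sizes}
\be\label{eq:QS}
L^{-1/2}|S^{-1}u|\sim L^{-\kappa/2}|Qu|\qquad\text{for }|x|\sim L.
\ee

\begin{lemma}\label{lem:outer}
Let $k$ be small, $\lambda\in\bar I_k$ and $R\ge2L$. Let $f\in L^2$ be supported in $2L\le|x|\le R$. Let $\varphi\in L^2$ be supported in $|x|\le L/8$ and orthogonal to $\mN_b$. For $0<\eps<\eps_0(k,R)$, the function $u=\mR(\lambda+i\eps)(f+\varphi)$ satisfies
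$$
\|S^{-1}u\|_{B^*(L<|x|<R)}\les\|Sf\|_B+\eps^{1/2}\|u\|_2+L^{b-\kappa/2}\|\varphi\|_{(b)}'.
$$
\end{lemma}

\begin{proof}
Put $T=1/(\eps\rho^2)$, and take $\eps$ so small that $\eps\le\lambda-m$ and $T>4R+1/k$. Let $\tilde u=\chi_TS^{-1}u$. By \eqref{eq:S}, for $|x|>L/8$,
$$
(D_0+SVS-k(\lambda))\tilde u=Sf+i\eps\chi_TSu+[D_0,\chi_T]S^{-1}u.
$$
The second term on the right has $B$ norm $\les\eps\rho T^{1/2}\|u\|_2=\eps^{1/2}\|u\|_2$. So does the third, because $\|S^{-1}u\|_{L^2(T<|x|<2T)}\les\rho^{-1}\|u\|_2$. This last bound is trivial if $m=0$, and follows from Lemma~\ref{lem:cacc} if $m>0$.

In view of \eqref{eq:SVS} we may apply Lemma~\ref{lem:ext} with $\ell=L/8$:
$$
\|\tilde u\|_{B^*(|x|>L)}\le C_\delta\big(\|Sf\|_B+\eps^{1/2}\|u\|_2\big)+\delta\|\tilde u\|_{B^*(L/4<|x|<L/2)}.
$$
By \eqref{eq:QS} and Lemma~\ref{lem:inner},
$$
\|\tilde u\|_{B^*(L/4<|x|<L/2)}\les L^{\sigma-\kappa/2}\|\chi_Lu\|_{(\sigma)}\les\|\tilde u\|_{B^*(|x|>L)}+L^{b-\kappa/2}\|\varphi\|_{(b)}'.
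$$
These constants do not depend on $\delta$, so a small $\delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Choose $b$ so that $(s,b)$ is tame. Let $2^j\ge2L$, and apply Lemma~\ref{lem:outer} with $\varphi=0$, $R=2^{j+1}$ and a source $g$ supported in $\Omega_j$. Together with \eqref{eq:im} it gives
$$
\eps\|\mR(\lambda+i\eps)g\|_2^2\les\|Sg\|_B^2,\qquad\lambda\in\bar I_k.
$$
Thus \eqref{eq:kato} holds on $\bar I_k$ for $\Gamma=2^{-j/2}1_{\Omega_j}S^{-1}$, uniformly in $j$ and $k$. For $u=e^{-itH}E(I_k)f$ this says that
\be\label{eq:far}
\|S^{-1}u\|_{B^*L^2(|x|>2L)}\les\|f\|_2.
\ee

For each fixed $k$, Theorem~\ref{thm:lap}, \eqref{eq:kato} and \eqref{eq:loc} show that $u\in L^2_tH^{1/2}_{loc}$. Its Fourier transform in time, $u_\lambda$, solves $(H-\lambda)u_\lambda=0$ for almost every $\lambda\in I_k$. Lemma~\ref{lem:inner}, with $2L$ in place of $L$, and \eqref{eq:QS} give
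$$
\|\chi_{2L}u_\lambda\|_{(s)}\les L^{\kappa/2-s}L^{-1/2}\|S^{-1}u_\lambda\|_{L^2(2L<|x|<4L)}.
$$
Take $L^2_\lambda$ norms and use \eqref{eq:far}. This bounds the second term in the proposition. By \eqref{eq:QS} it also extends \eqref{eq:far} to the annulus $L<|x|<2L$.
\end{proof}

\section{The limiting absorption principle away from the thresholds}\label{sec:high}

We first prove Lemma~\ref{lem:ext}. By scaling we take $\ell=1$, and we may assume that $k_0\le1$ and that $\|g\|_{B(|x|>1)}$ is finite.

\subsection{The Carleman weights}

Fix $j_0\ge3$. For $j\ge0$ let
$$
c_j=M^{-1}2^j\|W\|_{L^\infty(\Omega_j)}+\frac{2^{j/2}\|g\|_{L^2(\Omega_j)}}{\|g\|_{B(|x|>1)}}+1_{j=j_0},
$$
omitting the middle term if $g=0$. Then $\sum c_j\le3$. Let $\tau$ be a large parameter and $R=(\tau^2/k_0)^4$. For $r\ge1$ define
$$
\sigma(r)=\frac1r\min\Big\{1,\ \frac Rr+\sum_{j\ge0}c_j\min\Big(\frac r{2^j},\frac{2^j}r\Big)\Big\}.
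$$
This function equals $1/r$ for $r\le R$, and lies between $R/r^2$ and $1/r$ for $r\ge R$. It also satisfies
\be\label{eq:sigma}
|\sigma'|\le2\sigma/r,\qquad\int_R^\infty\sigma\,dr\le7,\qquad\sigma\ge2^{-j}c_j/6\ \text{ on }\Omega_j.
\ee
Define $\mu,\phi,\nu,Z$ by $\mu(1)=1$, $\phi(1)=0$ and
$$
\mu'=\sigma\mu,\qquad\phi'=\tau\min(r,R)^{3/4}\sigma,\qquad\nu^2=k^2+(\phi')^2,\qquad Z=\mu\nu^2e^{2\phi}.
$$
Then $\phi'\ge\tau\sigma$, $|\phi''|\le2\phi'/r$ and $r\nu\ge\tau$. We claim that, for $\tau$ larger than an absolute constant,
\be\label{eq:pos}
\sigma\nu^2+2\phi'\phi''-\frac{(\phi'')^2}{\phi'}-\frac1{2r^3}\ge\frac14\sigma\nu^2 .
\ee
For $r<R$ we have $\phi'=\tau r^{-1/4}$. Hence $2\phi'\phi''\ge-\frac12\sigma\nu^2$, and the last two terms are $O(\tau^{-1}\sigma\nu^2)$. For $r>R$, each of $|\phi'\phi''|$, $(\phi'')^2/\phi'$ and $r^{-3}$ is at most $4\tau^2R^{-1/2}\sigma=4\tau^{-2}k_0^2\sigma$. This proves \eqref{eq:pos}.

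By \eqref{eq:pos}, $\mu\nu^2$ is increasing, and hence so is $Z$. Since $\phi(8)-\phi(4)\ge\tau$ and $\nu(r)\le\nu(8)$ for $r\ge8$, we get from \eqref{eq:sigma}
\be\label{eq:Z}
Z(4)\le e^{-2\tau}Z(8),\qquad\sup Z\le C(\tau,k_0)Z(8).
\ee

\begin{lemma}\label{lem:carl}
If $u\in H^1$ has compact support in $|x|\ge2$, then
$$
\int Z\sigma|u|^2\,dx\le C_n\int\frac Z{\phi'}|(D_0-k)u|^2\,dx.
$$
\end{lemma}

\begin{proof}
We begin with the Helmholtz operator. For $v\in C_c^\infty(|x|>1)$ put $w=r^{\frac{n-1}2}e^\phi v$ and $h=r^{\frac{n-1}2}e^\phi(\Delta+k^2)v$. Then
$$
h=w''-2\phi'w'+(\nu^2-\phi''-r^{-2}\Theta)w,\qquad\Theta=-\Delta_{S^{n-1}}+\tfrac{(n-1)(n-3)}4\ge-\tfrac14.
$$
With norms in $L^2(S^{n-1})$, let $\mathcal E=\|w'\|^2+\nu^2\|w\|^2-r^{-2}\la\Theta w,w\ra$. Differentiating, we find
\begin{align*}
\frac{(\mu\mathcal E)'}\mu&=(4\phi'+\sigma)\|w'\|^2+2\operatorname{Re}\la h+\phi''w,w'\ra\\
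&\qquad+(\sigma\nu^2+2\phi'\phi'')\|w\|^2+\Big(\frac2r-\sigma\Big)\frac{\la\Theta w,w\ra}{r^2}\\
&\ge\frac14\sigma\nu^2\|w\|^2-\frac{\|h\|^2}{\phi'},
\end{align*}
by the Cauchy--Schwarz inequality and \eqref{eq:pos}. Multiply by $\mu$ and integrate in $r$ to obtain
\be\label{eq:helm}
\int Z\sigma|v|^2\,dx\le4\int\frac Z{\nu^2\phi'}|(\Delta+k^2)v|^2\,dx.
\ee

We pass to $D_0$ by duality. Let $J=\int Z\sigma|u|^2$. By \eqref{eq:helm} and the Hahn--Banach theorem there is a function $v_*$ with
$$
(-\Delta-k^2)v_*=Z\sigma u\quad\text{for }|x|>1,\qquad\int_{|x|>1}\frac{\nu^2\phi'}Z|v_*|^2\le4J.
$$
Since $r\nu\ge\tau$, the functions $\nu,\sigma,\phi',Z$ are comparable to constants on each ball of radius $2/\nu(|x|)$ centered at a point with $|x|\ge2$. Apply the interior gradient estimate for $\Delta$ on these balls and sum. Using $\sigma\phi'\le\nu^2$, we get
$$
\int_{|x|\ge2}\frac{\phi'}Z|(D_0+k)v_*|^2\les\int_{|x|>1}\frac{\phi'}Z\big(\nu^2|v_*|^2+\nu^{-2}|Z\sigma u|^2\big)\les J,
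$$
with constants depending only on $n$. Finally $J=\la(D_0-k)u,(D_0+k)v_*\ra$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:ext} and Theorem~\ref{thm:lap}}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Apply Lemma~\ref{lem:carl} to $(1-\chi_2)u$, which lies in $H^1$ by the equation. By \eqref{eq:sigma}, $|W|\le6M\sigma$, so $|W|^2/\phi'\le36M^2\sigma/\tau$. For large $\tau$ the contribution of $W$ can therefore be absorbed, leaving
$$
\int_{|x|>8}Z\sigma|u|^2\le C_n\int_{|x|>1}\frac Z\sigma|g|^2+C_nZ(4)\|u\|_{L^2(2<|x|<4)}^2.
$$
By \eqref{eq:sigma} and the choice of $c_j$, we have $\int_{|x|>1}|g|^2/\sigma\le6\|g\|_{B(|x|>1)}^2$, and $\sigma\ge2^{-j_0}/6$ on $\Omega_{j_0}$. Now \eqref{eq:Z} gives
$$
2^{-j_0}\|u\|_{L^2(\Omega_{j_0})}^2\le C(\tau,k_0)\|g\|_{B(|x|>1)}^2+C_ne^{-2\tau}\|u\|_{L^2(2<|x|<4)}^2.
$$
Choose $\tau$ large in terms of $M$ and $\delta$, and take the supremum over $j_0$.
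\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
Let $\lambda\ge m+\delta$. Then $\rho\sim1$ and $k=k(\lambda)\ges1$, and $W=SVS$ satisfies $|W|\les|V|$. Choose $\ell\in2^\Z$, independent of $\lambda$, so small that $C_n\|W1_{|x|<16\ell}\|_Y\le\frac12$, where $C_n$ is the constant in Lemma~\ref{lem:AH}.

Let $u\in H^{1/2}\subset B^*$ have compact support, and put $g=(D_0+W-k)u$. Lemma~\ref{lem:AH}, applied to $\chi_{8\ell}u$, gives
$$
\|u\|_{B^*(|x|<8\ell)}\les\|g\|_B+\|u\|_{B^*(|x|>8\ell)}.
$$
Lemma~\ref{lem:ext} bounds the last term by $C\|g\|_B$ plus an arbitrarily small multiple of the left side. Hence $\|u\|_{B^*}\les\|g\|_B$. By \eqref{eq:S}, it follows that
$$
\|u\|_{B^*}\les\|(H-\lambda)u\|_B
$$
for all compactly supported $u\in H^{1/2}$.

Now let $u=\mR(\lambda+i\eps)f$ with $\eps\ne0$, and apply this bound to $\chi_Tu$ with $T=1/|\eps|$. Each of $\|\eps\chi_Tu\|_B$, $\|[D_0,\chi_T]u\|_B$ and $\|(1-\chi_T)u\|_{B^*}$ is $\les|\eps|^{1/2}\|u\|_2$. Using \eqref{eq:im}, we get
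$$
\|u\|_{B^*}\les\|f\|_B+|\eps|^{1/2}\|u\|_2\les\|f\|_B+\|f\|_B^{1/2}\|u\|_{B^*}^{1/2}.
$$
This proves \eqref{eq:lap}. Absolute continuity follows from Stone's formula.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\begin{proof}[Proof that \eqref{eq:str} implies \eqref{eq:T}]
Suppose that \eqref{eq:str} holds and \eqref{eq:T} fails. By \eqref{eq:T2} there is a threshold solution $\psi$, say at $+m$, of order $a\in(-s,s]$. Choose $\sigma\notin\frac12\Z$, and $b$ slightly larger, so that $-s<\sigma<b<\min(a,0)$ and $(\sigma,b)$ is tame. Note that $\psi\notin\mN_b$.

Let $k$ be small and $L=\eta/k$, as in Lemma~\ref{lem:outer}. Let $\varphi\in C_c^\infty(|x|<L/8)$ be nonzero and orthogonal to $\mN_b$, and put $\Phi=\|\Lambda^\theta\varphi\|_{q'}$. The function $\la e^{-itH}E(I_k)\varphi,\varphi\ra$ has energies in $I_k$. By Bernstein's inequality and \eqref{eq:str}, its value at $t=0$ satisfies
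$$
\|E(I_k)\varphi\|_2^2\les|I_k|^{1/p}\|E(I_k)\varphi\|_2\,\Phi.
$$
By Stone's formula, $\int_{I_k}\eps\|\mR(\lambda+i\eps)\varphi\|_2^2\,d\lambda\to\pi\|E(I_k)\varphi\|_2^2$ as $\eps\to0^+$. So for every small $\eps$ there is $\lambda\in I_k$ such that $u=\mR(\lambda+i\eps)\varphi$ obeys
$$
\eps\|u\|_2^2\les|I_k|^{2/p-1}\Phi^2\sim L^{\kappa-2s}\Phi^2.
$$
Lemmas~\ref{lem:outer} and~\ref{lem:inner}, with \eqref{eq:QS}, now give
$$
\|Qu\|_{L^2(L<|x|<2L)}+L^\sigma\|\chi_Lu\|_{(\sigma)}\les L^{\kappa-s}\Phi+L^b\|\varphi\|_{(b)}'.
$$
Pair \eqref{eq:cut} with $\psi$. We have $|\zeta|\sim L^{-\kappa}$, $\|Q\psi\|_{L^2(L<|x|<2L)}\les L^a$, and $\|\la x\ra^\sigma\psi\|_{L^2(|x|<2L)}\les1+L^{a+\sigma}$. Hence
\be\label{eq:nec}
|\la\varphi,\psi\ra|\les\big(L^{-s}\Phi+L^{b-\kappa}\|\varphi\|_{(b)}'\big)(L^a+L^{-\sigma}),
\ee
with a constant independent of $\varphi$ and $L$.

Suppose first that $a<s$. Since $\psi\notin\mN_b$ and $\mN_b$ is finite dimensional, we may fix $\varphi$ with $\la\varphi,\psi\ra=1$. The right side of \eqref{eq:nec} tends to zero as $L\to\infty$, because $\max(a,-\sigma)<s<\kappa-b$. This is a contradiction.

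Suppose next that $a=s$. Inspecting $\Sigma$, we see that $m>0$, $n=3$, $s=\frac12$, and so $(p,q)=(4,3)$. By Lemma~\ref{lem:thr}, $r\psi_+(r\,\cdot)$ converges in $L^2(S^2)$ to a smooth function $e_+\ne0$. Take a nonzero $0\le\vartheta\in C_c^\infty(1,2)$ and let
$$
\varphi_L(r\omega)=\sum_{1\le2^j\le L/16}4^{-j}\vartheta(2^{-j}r)e_+(\omega).
$$
The summands have disjoint supports, and their pairings with $\psi$ converge to a positive constant. Bounding $\Lambda^\theta\varphi_L$ by a Sobolev norm of integer order, we find
$$
|\la\varphi_L,\psi\ra|\ges\log L,\qquad\|\Lambda^\theta\varphi_L\|_{3/2}\les(\log L)^{2/3},\qquad\|\varphi_L\|_{(b)}'\les L^{3/2-b}.
$$
The pairings of $\varphi_L$ with a basis of $\mN_b$ are bounded, since $b<0$. We can therefore make $\varphi_L$ orthogonal to $\mN_b$ by adding a bounded element of a fixed finite dimensional subspace of $C_c^\infty$. Then \eqref{eq:nec} gives $\log L\les(\log L)^{2/3}$, again a contradiction. This completes the proof of Theorem~\ref{thm:main}.
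\end{proof}

The last proof is a construction of Wigner--von Neumann type.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Decreasing the $\gamma_j$, we may assume that $\gamma_j\to0$. Let $\gamma(r)=\gamma_j$ on $[2^j,2^{j+1})$ for $j\ge0$, and $\gamma(r)=0$ for $r<1$. We take $V=iv(r)\beta\alpha_\omega$ with $v$ real and $|v|\le\gamma(r)/r$. This matrix is Hermitian and anticommutes with $\beta$.

Fix a constant unit vector $e$ with $\beta e=e$. The functions
$$
u=r^{-\frac{n-1}2}\big(u_1(r)e+iu_2(r)\alpha_\omega e\big)
$$
form a subspace $\mathcal H$ of $L^2$ that reduces $H$. For $u$ of this form, \eqref{eq:polar} turns $(D_0+V)u=ku$ into
$$
u_1'=cu_1-ku_2,\qquad u_2'=ku_1-cu_2,\qquad c=\frac{n-1}{2r}-v.
$$
Write a real solution as $(u_1,u_2)=\varrho(\cos\vartheta,\sin\vartheta)$. Then
$$
\vartheta'=k-c\sin2\vartheta,\qquad(\log\varrho)'=c\cos2\vartheta.
$$
If $k\ne0$, integration by parts shows that $\int_1^\infty r^{-1}\cos2\vartheta\,dr$ converges. Hence
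$$
\log\varrho(r)=-\int_1^rv\cos2\vartheta+O(1).
$$
Since $v=o(1/r)$, no nonzero solution is square integrable. If $k=0$, then a nonzero $u_1$ is not square integrable at infinity, and a nonzero $u_2$ is not square integrable at the origin. Because $H^2=(D_0+V)^2+m^2$, the operator $H$ has no eigenvalues in $\mathcal H$. So $P_c$ is the identity there.

Now take $k=1$, and start from a real free solution that is regular at the origin. Continue it to $r\ge1$ by solving the equation for $\vartheta$ with $v=r^{-1}\gamma(r)\cos2\vartheta$. This defines $v$. As $\vartheta'\to1$, we have $\int_{2^j}^{2^{j+1}}v\cos2\vartheta\ges\gamma_j$ for large $j$, and hence $\varrho\to0$.

By \eqref{eq:S}, multiplying this solution by $S$ gives a solution of $Hu=\lambda u$ with $\lambda=\sqrt{1+m^2}$. The functions $f_R=\chi_Ru\in\mathcal H$ satisfy
$$
\|f_R\|_2=o(R^{1/2}),\qquad\|(H-\lambda)f_R\|_2=o(R^{-1/2}),\qquad\|(H-\lambda)f_R\|_B=o(1).
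$$
If \eqref{eq:lap} held near $\lambda$, we would have $\|f_R\|_{B^*}\les\|(H-\lambda)f_R\|_B\to0$, which is false.

Finally, suppose that \eqref{eq:str} holds with $p=2$. Choose $\varphi\in C_c^\infty$ with $\la u,\varphi\ra=1$, and let $g(t)=\la e^{-it(H-\lambda)}f_R,\varphi\ra$. Applying \eqref{eq:str} to $f_R$ and to $(H-\lambda)f_R$, we get for large $R$
$$
1=|g(0)|^2\le2\|g\|_{L^2}\|g'\|_{L^2}\les\|f_R\|_2\|(H-\lambda)f_R\|_2=o(1),
$$
a contradiction.
\end{proof}

\end{document}
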